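\documentclass[11pt,reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\ovl}{\overline}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\let\emptyset\varnothing

\begin{document}

\pagestyle{plain}

\title{An unknotted holomorphic disk in $\bbC^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

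\begin{abstract}
Baader, Kutzschebauch and Wold showed that a properly embedded holomorphic disk in $\bbC^2$ can be knotted. It has been an open question whether such a disk can be unknotted. We show that it can, even in the smooth category, and even if it must contain a prescribed discrete set. The same construction embeds every finitely connected planar domain with the smooth type of an algebraic curve, and gives a smoothly unknotted copy of $\bbC$ that no holomorphic automorphism straightens.
\end{abstract}

\maketitle

\section{Introduction}

The unit disk $\bbD$ has long been known to embed as a closed complex curve in $\bbC^2$, but the topology of these embeddings is hard to see. Call such a curve \emph{unknotted} if some homeomorphism of $\bbC^2$ carries it onto a complex line, and \emph{smoothly unknotted} if some diffeomorphism does. The following question is recorded as open in Forstneri\v{c}'s survey.

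\begin{question}[\cite{For18}]\label{q:Unknotted}
Is there a proper holomorphic embedding $\bbD \to \bbC^2$ whose image is unknotted?
\end{question}

The first proper embedding of $\bbD$ is due to Kasahara and Nishino (see \cite{Ste72}). They cut a curve with a Fatou--Bieberbach domain, that is, a proper subdomain of $\bbC^2$ biholomorphic to $\bbC^2$. Globevnik \cite{Glo98} and Wold \cite{Wol05} later gained much more control over how such a domain meets a line. Wold \cite{Wol06} also embedded all finitely connected planar domains, and Kutzschebauch, L{\o}w and Wold \cite{KLW09} added interpolation on discrete sets. On the topological side, Baader, Kutzschebauch and Wold \cite{BKW10} answered a question from Kirby's list by constructing knotted disks, and Hayden \cite{Hay21} built on their method to find exotically knotted curves. In those examples the knotting is detected in a compact piece of the curve. To prove that a disk is unknotted, one has to control it all the way to infinity.

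Our goal is to provide this control, and with it a positive answer to Question~\ref{q:Unknotted}.

\begin{theorem}\label{thm:Disk}
There is a proper holomorphic embedding $\bbD \to \bbC^2$ whose image is smoothly unknotted.
\end{theorem}

We regard the disk as a complex line with a ray removed, and the line can be replaced by any smooth connected algebraic curve $V \subset \bbC^2$. Write $V = \ovl V \setminus \{a_1, \ldots, a_m\}$, where $\ovl V$ is a compact Riemann surface. A \emph{slit} ending at $a_i$ is a subset of $V$ of the form $e([0,1))$, where $e \colon [0,1] \to \ovl V$ is a real-analytic embedding with $e(1) = a_i$.

\begin{theorem}\label{thm:Main}
Let $V \subset \bbC^2$ be a smooth connected algebraic curve. Let $E \subset V$ be a union, possibly empty, of disjoint slits ending at distinct punctures, and let $Z \subset \bbC^2$ be closed and discrete. Then there is a proper holomorphic embedding
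\[ f \colon V \setminus E \to \bbC^2 \]
whose image contains $Z$ and is carried onto $V$ by a diffeomorphism of $\bbC^2$.
\end{theorem}

Theorem~\ref{thm:Disk} is the case $V = \bbC \times \{0\}$ and $E = (-\infty,0] \times \{0\}$. Here are two more consequences. For the second, recall that every polynomial embedding $\bbC \to \bbC^2$ can be straightened by an automorphism \cite{AM75, Suz74}, and that Rudolph \cite{Rud82} proved this using knot theory. Forstneri\v{c}, Globevnik and Rosay \cite{FGR96} showed that the holomorphic analogue is false. It stays false for smoothly unknotted embeddings.

\begin{corollary}\label{cor:Consequences}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every finitely connected domain in $\bbC$ has a proper holomorphic embedding in $\bbC^2$ whose image is carried onto an algebraic curve by a diffeomorphism of $\bbC^2$.
\item There is a proper holomorphic embedding $\bbC \to \bbC^2$ whose image is smoothly unknotted, but is not carried onto a line by any holomorphic automorphism.
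\end{enumerate}
\end{corollary}

\begin{proof}
For (a), the parallel slit theorem identifies the domain with the complement in $\bbP^1$ of $m$ disjoint segments, some of which may be points. Pick an endpoint $a_i$ of each, and apply a M\"obius transformation so that $a_m = \infty$. Theorem~\ref{thm:Main} then applies to the graph $V$ of $\sum_{i<m} (z-a_i)^{-1}$.

For (b) we argue as in \cite{FGR96}. By \cite[Theorem~4.5]{RR88}, there is a closed discrete set $Z$ that meets the image of every holomorphic map $\bbC^2 \to \bbC^2$ whose Jacobian is not identically zero. Apply Theorem~\ref{thm:Main} with this $Z$, with $V = \bbC \times \{0\}$ and with $E = \emptyset$. If an automorphism $\Psi$ took $V$ onto $f(V)$, then the map $(z,w) \mapsto \Psi(z,e^w)$ would omit $Z$.
\end{proof}

The plan of the proof resembles that of Dembner's counterexample to quasiminimality \cite{Dem26}. He builds two entire curves by enlarging each in turn, while maintaining a disjointness condition. At every step the piece being held fixed is polynomially convex, and this is what allows the other piece to be moved in its complement. We do the same with two copies of $\bbC^2$, one holomorphic and the other only smooth. That is, we build a domain $\Omega$ with $\Omega \cap V = V \setminus E$, together with maps
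\[ \bbC^2 \xrightarrow{\ \Theta\ } \Omega \xrightarrow{\ \Phi\ } \bbC^2, \]
where $\Phi$ is a biholomorphism and $\Theta$ is a diffeomorphism taking $V$ onto $\Omega \cap V$. The domain is exhausted alternately by preimages of balls under approximations to $\Phi$, and by images of balls under approximations to $\Theta$. Each ball swallows the previous one, and all of them stay disjoint from $E$.

Dembner's tool is Kusakabe's Oka theorem, which does not preserve injectivity. In its place we use known results on automorphisms, recalled in Section~\ref{sec:Automorphisms}. They let a holomorphic ball swallow a smooth one, provided the polynomial hull of the smooth ball misses $E$. The difficulty is that a smooth ball may have a very large hull. In Section~\ref{sec:Isotopies} we show that any compact set can be pushed, by a smooth isotopy that preserves $V$ and fixes what has already been built, into a polynomially convex set that misses $E$. This is a form of engulfing, in the spirit of Stallings \cite{Sta62}. The set we push towards is a sublevel set with Lefschetz thimbles attached; for related convexity results on handles, which go back to Eliashberg, see \cite[Chapter~8]{CE12}.

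\section{Polynomial convexity and automorphisms}\label{sec:Automorphisms}

\begin{definition}
For a compact set $K \subset \bbC^2$, write $\norm{\cdot}_K$ for the supremum norm on $K$. The \emph{polynomial hull} $\widehat K$ consists of the points $x$ such that $|q(x)| \leq \norm{q}_K$ for every polynomial $q$, or equivalently for every entire function $q$. When $\widehat K = K$, we call $K$ \emph{polynomially convex}.
\end{definition}

We use the following standard facts \cite{Sto07}. A polynomially convex set has arbitrarily small polynomially convex neighborhoods, and arbitrarily small Stein open neighborhoods. It remains polynomially convex after finitely many points are added. Functions holomorphic near it are uniform limits of polynomials on it (the Oka--Weil theorem).

From now on $V$ and $E$ are as in Theorem~\ref{thm:Main}, and
\[ M = V \setminus E. \]
Note that $E$ is closed in $\bbC^2$. We fix a polynomial $h$ with $V = \{h = 0\}$ and $dh \neq 0$ along $V$. The closed ball of radius $R$ about the origin is $\ovl B_R$, and automorphisms are always holomorphic. The holomorphic half of the construction rests on two known results.

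\begin{theorem}\label{thm:Known}
Let $L \subset \bbC^2$ be compact and polynomially convex, and let $\varepsilon > 0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $Y_0 \subset L$ be finite, and let $x_1, \ldots, x_k$ and $y_1, \ldots, y_k$ be two lists, each consisting of distinct points outside $L$. Then there is an automorphism $\alpha$ that fixes $Y_0$ pointwise and satisfies $\norm{\alpha - \id}_L < \varepsilon$ and $\alpha(x_i) = y_i$ for all $i$.
\item Let $\Gamma$ be the union of finitely many disjoint smoothly embedded rays $\gamma_i \colon [0,\infty) \to \bbC^2 \setminus L$. Suppose that some linear form $\pi$ is injective on $\Gamma$ outside a compact set, and that each $|\pi(\gamma_i(t))|$ is eventually strictly increasing and tends to infinity. Then for every $R$ there is an automorphism $\beta$ with $\norm{\beta - \id}_L < \varepsilon$ and $\beta(\Gamma) \cap \ovl B_R = \emptyset$.
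\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from \cite[Proposition~4.15.3]{For17}, and part (b) is a special case of \cite[Lemma~1]{Wol06}.
\end{proof}

\begin{corollary}\label{cor:Push}
Let $L$ be a compact polynomially convex set disjoint from $E$, and let $Y \subset \bbC^2$ be a finite set with $Y \cap L \subset V$. For every compact $Q \subset \bbC^2$ and every $\varepsilon > 0$, there is an automorphism $\psi$ that fixes $Y \cap L$ pointwise and satisfies
\[ \norm{\psi - \id}_L < \varepsilon, \qquad Y \subset \psi(M), \qquad \psi(E) \cap Q = \emptyset. \]
\end{corollary}

\begin{proof}
We first check that Theorem~\ref{thm:Known}(b) applies to $\Gamma = E$. A generic linear form $\pi$ has a pole at every puncture of $V$. If $e$ parametrizes a slit, then $1/(\pi \circ e)$ is real-analytic near $t = 1$ and vanishes there, so $|\pi \circ e|$ eventually increases strictly to infinity. Two real-analytic half-branches at a point are either equal or disjoint near that point. Hence the projections of two slits $E', E''$ are either equal or disjoint near infinity. Now apply Sard's theorem to the map $E' \times E'' \to \bbP^1$ that gives the direction of a secant. For almost every $\pi$, only countably many secants are parallel to $\ker \pi$, and so the projections are disjoint near infinity.

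Write $Y \setminus L = \{y_1, \ldots, y_k\}$, choose distinct points $x_1, \ldots, x_k \in M \setminus L$, and take $\alpha$ from Theorem~\ref{thm:Known}(a) with $Y_0 = Y \cap L$. Put
\[ Y' = Y_0 \cup \{x_1, \ldots, x_k\}, \qquad L' = L \cup Y'. \]
Then $Y' \subset M$ and $\alpha(Y') = Y$, while $L'$ is polynomially convex and misses $E$. Fix $R$ with $\alpha^{-1}(Q) \subset \ovl B_R$. By Theorem~\ref{thm:Known}(b) there are automorphisms $\beta_n$ that tend to the identity uniformly on $L'$, with $\beta_n(E) \cap \ovl B_{R+1} = \emptyset$.

Choose linear coordinates that are both injective on $Y'$. For large $n$, Lagrange interpolation gives a composite $\chi_n$ of two polynomial shears such that $\chi_n \circ \beta_n$ fixes $Y'$ pointwise, and $\chi_n^{\pm 1} \to \id$ uniformly on compact sets. In particular $\chi_n^{-1}(\ovl B_R) \subset \ovl B_{R+1}$ eventually. Thus $\psi = \alpha \circ \chi_n \circ \beta_n$ works once $n$ is large.
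\end{proof}

\section{Polynomial convexity and smooth isotopies}\label{sec:Isotopies}

To apply Corollary~\ref{cor:Push} to a smooth ball, we have to control its hull. Throughout this section we fix the following data:
\begin{itemize}
\item a compact polynomially convex set $K$ disjoint from $E$, and a compact set $M_0 \subset M$;
\item a closed discrete set $F \subset \bbC^2$ disjoint from $K \cup V$;
\item a compact set $Q \supset K \cup M_0$.
\end{itemize}
We will shrink $Q$ along a flow that decreases the modulus of an entire function $P$. The first lemma provides this function.

\begin{lemma}\label{lem:Function}
There are a ball $B = \ovl B_T$ containing $Q$, a number $A > 1$ and an entire function $P$ with the following properties, where $N = \{x \in B : 1 \leq |P(x)| \leq A\}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $|P| < 1/2$ on $K \cup M_0$, $|P| < A$ on $Q$, and $|P| > 1$ on $(E \cup F) \cap B$.
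\item The restriction $P|_V$ has no critical point in $N$. At each point of $N \cap V \cap \partial B$, the vector $v$ tangent to $V$ with $dP(v) = -P$ points strictly into $B$.
\item The restriction $P|_{\partial B} \colon \partial B \to \bbC$ is a submersion at each point of $N \cap \partial B$.
\item The critical points of $P$ in $N$ are nondegenerate. Their values have pairwise distinct arguments, and none of these is the argument of a point of $P(F \cap B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the ball.} For each puncture $a_i$, choose an open disk $U_i \subset \ovl V$ containing $a_i$ and the slit ending there, if any. We take the closures of the $U_i$ to be disjoint from each other and from $(K \cap V) \cup M_0$. Map each $U_i$ conformally onto the exterior of the unit disk in $\bbP^1$, with a pole at $a_i$, and multiply by a constant $\tau < 1$ close to $1$. This gives a function $\xi$ on $U = \bigcup U_i$ that maps each $U_i$ onto $\{|\xi| > \tau\}$, with $\inf_E |\xi| > 1$.

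Let $(z,w)$ be the coordinates on $\bbC^2$, and put
\[ \ell_1 = c_1 z, \qquad \ell_2 = c_2 w, \qquad \mu = \max(|\ell_1|, |\ell_2|), \]
with $c_1, c_2 > 0$ so small that $\mu < 1$ on $Q$. The set $F$ is countable, and $|z/w|$ has a limit in $[0,\infty]$ at each puncture. So for generic $c_1, c_2$ we have $|\ell_1| \neq |\ell_2|$ on $V$ outside a compact set, and
\begin{equation}\label{eq:PointsOfF}
\text{at each point of $F$, either } \mu < 1, \text{ or else } \mu > 1 \text{ and } |\ell_1| \neq |\ell_2|.
\end{equation}

Near a puncture, $V$ is parametrized by $x(\xi) = b\xi^k + O(\xi^{k-1})$, where $b \in \bbC^2$ is nonzero and $k \geq 1$. The derivative of $|x|^2$ along the vector field $\dot\xi = -\xi$ is therefore $-(2k + o(1))|x|^2$. Choose $T$ so large that $Q \subset B$, that $\mu \geq 2$ on $\partial B$, and that
\begin{equation}\label{eq:OnSphere}
\text{on } V \cap \partial B \subset U: \quad |\xi| > 1, \quad |\ell_1| \neq |\ell_2|, \quad \text{and $\dot\xi = -\xi$ points strictly into $B$.}
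\end{equation}
In particular, $V$ is transverse to $\partial B$.

\emph{Step 2: the restriction to $V$.} Fix $\sigma \in (\tau, 1)$ and a smooth function $\chi \colon \ovl V \to [0,1]$ that is supported in $U$ and equal to $1$ where $|\xi| \geq \sigma$. The forms $\xi^n \ovl\partial \chi$ tend to zero in $C^\infty$. The operator $\ovl\partial$ is surjective on the open Riemann surface $V$, so the open mapping theorem gives functions $u_n \to 0$ in $C^\infty(V)$ such that
\[ p_n = \chi \xi^n - u_n \]
is holomorphic on $V$. Then $p_n \to 0$ locally uniformly on $V \setminus U$.

Let $n$ be large. We have $|p_n| < 1/2$ on $M_0$ and $|p_n| > 1$ on $E \cap B$. At a point of $V \cap B$ where $|p_n| \geq 1$, we have $|\chi\xi^n| \geq 1/2$. This forces $|\xi| > \sigma$, and so
\[ dp_n = n \xi^n \, \frac{d\xi}{\xi} - du_n \neq 0. \]
On $V \cap \partial B$, the vector $v$ with $dp_n(v) = -p_n$ is $\dot\xi = -(1 + o(1))\,\xi/n$, and it points strictly into $B$ by \eqref{eq:OnSphere}. Thus (ii) holds for every entire extension of $p_n$, whatever the value of $A$.

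\emph{Step 3: an extension that is small on $K$.} Choose a Stein open neighborhood $W$ of $K$ that misses $V \cap \ovl U$. By Cartan's theorem, restriction $\mathcal O(W) \to \mathcal O(W \cap V)$ is surjective, and hence open. So we can fix a large $n$ and a function $g \in \mathcal O(W)$ that agrees with $p_n$ on $W \cap V$ and has $\norm{g}_K < 1/2$. Let $\tilde p$ be any entire extension of $p_n$. Then $(g - \tilde p)/h$ is holomorphic on $W$.

The set $K \cup (F \cap B)$ is polynomially convex. By the Oka--Weil theorem there is a polynomial $q_0$ that is close to $(g - \tilde p)/h$ on $K$ and very large on $F \cap B$. Since $h$ has no zeros on $F$, the function $P_0 = \tilde p + hq_0$ satisfies $|P_0| < 1/2$ on $K$ and $|P_0| > 1$ on $F \cap B$. Fix $A > 1 + \norm{P_0}_Q$. Then $P_0$ satisfies (i) and (ii).

\emph{Step 4: transversality to the sphere.} For a large integer $d$, put
\[ G = \ell_1^d + \ell_2^d, \qquad P_1 = P_0 + hG. \]
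This does not change the function on $V$. As $d \to \infty$, the term $hG$ tends to zero on $Q$, and by \eqref{eq:PointsOfF} it tends to zero or to infinity at each point of $F$. So $P_1$ satisfies (i) and (ii) for large $d$.

The operator $\mathcal L = \bar w\, \partial_z - \bar z\, \partial_w$ spans the complex tangent line to $\partial B$. To prove (iii), it is enough to show that
\[ \mathcal L P_1 = \mathcal L P_0 + G\, \mathcal L h + h\, \mathcal L G \]
is nonzero at each point of $\partial B$ where $|P_1| \leq A$. At such a point we have
\[ |hG| \leq C, \qquad |\mathcal L P_0| \leq C, \qquad C^{-1} d\mu^d \leq |\nabla G| \leq C d\mu^d. \]
Here $\nabla G = (G_z, G_w)$, and $C$ and all the constants below are independent of $d$ and of the point. The vectors $(z,w)$ and $(\bar w, -\bar z)$ are orthogonal and have length $T$, so Euler's identity gives
\begin{equation}\label{eq:Euler}
|\mathcal L G|^2 + d^2 |G|^2 = T^2 |\nabla G|^2.
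\end{equation}
By \eqref{eq:OnSphere}, there is $\delta > 0$ such that $\mathcal L h \neq 0$ and $|\ell_1| \neq |\ell_2|$ on the compact set $\partial B \cap \{|h| \leq \delta\}$.

Suppose first that $|h| \leq \delta$. For large $d$ we then have $|G| \geq \mu^d/2$. Hence $|h\,\mathcal L G| = O(d\,|hG|) = O(d)$, while $|G\,\mathcal L h|$ is at least a positive constant times $2^d$. Suppose instead that $|h| \geq \delta$. Then $G$ is bounded, and so is $G\,\mathcal L h$, while \eqref{eq:Euler} shows that $|h\,\mathcal L G|$ is at least a positive constant times $2^d$. In both cases $\mathcal L P_1 \neq 0$ once $d$ is large. We fix such a $d$.

\emph{Step 5: general position.} By compactness, (i)--(iii) persist when we add $hq$, where $q$ is a sufficiently small polynomial of fixed degree. At a point $x \notin V$, the covector $d(hq)(x)$ takes every value as $q$ ranges over the affine functions. By Sard's theorem, we can therefore choose a small affine $q$ such that all critical points of $P_2 = P_1 + hq$ outside $V$ are nondegenerate, and none lies in $F \cap B$.

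By (ii), the critical points of $P_2$ in $N$ lie outside $V$, so they form a finite set $S$. After a further small perturbation $P = P_2 + hq$, every critical point in the new set $N$ is the continuation of a point of $S$, and is nondegenerate. The values of $P$ at these continuations and at the points of $F \cap B$ depend holomorphically on $q$. Their derivative at $q = 0$ is
\[ q \longmapsto \bigl(h(x) q(x)\bigr)_{x \in S \cup (F \cap B)}, \]
which is surjective when the degree of $q$ is allowed to be large enough. A suitable small $q$ thus gives all of these values distinct arguments, and (iv) follows.
\end{proof}

Next we build the flow. Let $x_1, \ldots, x_\nu$ be the critical points of $P$ in $N$, and let $s_k = P(x_k)$. By (ii) and (iii), none of them lies on $V \cup \partial B$. The holomorphic Morse lemma gives coordinates $\zeta = (\zeta_1, \zeta_2)$ centered at $x_k$ in which
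\begin{equation}\label{eq:Morse}
P = s_k \exp(\zeta_1^2 + \zeta_2^2).
\end{equation}
Near $x_k$ we use the real vector field $\dot\zeta = -\bar\zeta$, along which $\dot P = -2|\zeta|^2 P$. Near any other point $x \in N$, we choose a smooth vector field along which $\dot P = -P$, as follows.
\begin{itemize}
\item If $x \in V$, then $(P,h)$ are local coordinates by (ii), and we require $\dot h = 0$. If $x$ also lies on $\partial B$, this field points strictly into $B$ near $x$.
\item If $x \in \partial B \setminus V$, we use (iii) to make the field tangent to $\partial B$.
\item Otherwise we take any such field.
\end{itemize}
We shrink these neighborhoods so that they lie in $\{|P| > 1/2\}$, and so that they meet $V$ or $\partial B$ only if their centers do.

Patching with nonnegative cutoff functions gives a compactly supported smooth vector field $X$ on $\bbC^2$ that equals $-\bar\zeta$ near each $x_k$. It vanishes on $K \cup M_0$, is tangent to $V$, and never points out of $B$ along $\partial B$. Moreover
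\begin{equation}\label{eq:Lyapunov}
dP(X) = -\lambda P, \qquad \text{where $\lambda \geq 0$ everywhere and $\lambda > 0$ on } N \setminus \{x_1, \ldots, x_\nu\}.
\end{equation}
Let $\theta_t$ be its flow. For $t \geq 0$ the diffeomorphism $\theta_t$ maps $B$ into itself, and hence maps the interior of $B$ into itself. Along each trajectory, $\arg P$ is constant and $|P|$ is nonincreasing.

Define the \emph{thimbles} and the \emph{spine} by
\[ D_k = \Bigl\{x : |P(x)| \geq 1,\ \lim_{t \to -\infty} \theta_t(x) = x_k \Bigr\}, \qquad \Sigma = \bigl(B \cap \{|P| \leq 1\}\bigr) \cup D_1 \cup \cdots \cup D_\nu. \]
In the coordinates \eqref{eq:Morse}, the trajectories that leave $x_k$ fill out the plane $\operatorname{Re} \zeta = 0$, on which $P = s_k e^{-|\zeta|^2}$. Let $I_k$ be the radial segment from $s_k/|s_k|$ to $s_k$, with $s_k$ removed. By (iv), $P$ has no critical points in $B$ over $I_k$. So by \eqref{eq:Lyapunov} and compactness, each trajectory leaving $x_k$ passes exactly once over each $s \in I_k$, and does so with $\dot P \neq 0$. It follows that $D_k$ is a compact subset of the interior of $B$, made up of $x_k$ and a smooth family of embedded circles
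\[ C_s = D_k \cap P^{-1}(s), \qquad s \in I_k. \]
If $|s_k| = 1$, then $I_k$ is empty and $D_k = \{x_k\}$.

\begin{lemma}\label{lem:Spine}
The spine $\Sigma$ is polynomially convex and disjoint from $E \cup F$.
\end{lemma}

\begin{proof}
The set $B \cap \{|P| \leq 1\}$ misses $E \cup F$ by (i). A thimble misses $F$ by (iv). It also misses $V$, since $V$ is closed, is invariant under the flow, and contains no $x_k$.

We show next that each circle $C_s$ is polynomially convex. By (iii), (iv) and Ehresmann's theorem, the compact bordered surfaces $\Gamma_s = B \cap P^{-1}(s)$ form a locally trivial bundle over $I_k$. So if one of the circles $C_s$ is null-homologous in $\Gamma_s$, then all of them are, and each is the boundary of a compact subsurface of $\Gamma_s$. By the maximum principle, this subsurface lies in the convex hull of $C_s$. For $s$ near $s_k$, it therefore lies in the chart \eqref{eq:Morse}. In that chart the function $\zeta_1 + i\zeta_2$ has no zeros on $\Gamma_s$, because $\zeta_1^2 + \zeta_2^2 \neq 0$ there. But it winds once around the origin along $C_s$, which is a contradiction.

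Let $\Gamma_s^\circ$ be the part of $\Gamma_s$ in the open ball. It has no compact components, and we have just seen that $C_s$ does not bound in it. Hence no component of $\Gamma_s^\circ \setminus C_s$ is relatively compact in $\Gamma_s^\circ$, and Runge's theorem for open Riemann surfaces shows that $C_s$ is holomorphically convex in $\Gamma_s^\circ$. Holomorphic functions on $\Gamma_s^\circ$ extend to the open ball, where they are locally uniform limits of polynomials. Since $\widehat{C_s} \subset \Gamma_s^\circ$, we get $\widehat{C_s} = C_s$.

We finish with a standard peak function argument. Let $\Lambda \subset \bbC$ be the union of the closed unit disk and the segments $I_k \cup \{s_k\}$. Its complement is connected, so
\[ \widehat\Sigma \subset B \cap P^{-1}(\Lambda). \]
Let $x \in \widehat\Sigma$ and $s = P(x)$. If $|s| \leq 1$, then $x \in \Sigma$. Otherwise, choose a continuous function $g$ on $\Lambda$ that vanishes on the closed disk, equals $1$ at $s$, and has $|g| < 1$ elsewhere. By Mergelyan's theorem, $g$ is a uniform limit of polynomials on $\Lambda$. For every polynomial $q$ on $\bbC^2$ and every $n$, it follows that
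\[ |q(x)| \leq \norm{q \cdot (g \circ P)^n}_\Sigma. \]
Letting $n \to \infty$, we find that $x$ lies in the hull of $\Sigma \cap P^{-1}(s)$. This set is a circle $C_s$ or a point $x_k$, and so $x \in \Sigma$.
\end{proof}

We can now prove the engulfing statement that drives the smooth half of the construction.

\begin{proposition}\label{prop:Engulf}
Let $K$, $M_0$, $F$ and $Q$ be as at the start of this section. Then there are a diffeomorphism $\theta$ of $\bbC^2$ and a compact polynomially convex set $L$ such that
\[ \theta(V) = V, \qquad \theta = \id \text{ on } K \cup M_0, \qquad \theta(Q) \subset L, \qquad L \cap (E \cup F) = \emptyset. \]
\end{proposition}

\begin{proof}
The set $E \cup F$ is closed. By Lemma~\ref{lem:Spine}, $\Sigma$ has a compact polynomially convex neighborhood $L$ that misses it. Every $\theta_t$ preserves $V$ and fixes $K \cup M_0$, so we only need $\theta_t(Q) \subset L$ for some $t$.

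The compact set $N^+ = B \cap \{|P| \leq A\}$ contains $Q$, and the sets $\theta_t(N^+)$ decrease as $t$ increases. Suppose that $x$ lies in all of them and that $|P(x)| \geq 1$. Then the backward trajectory of $x$ stays in the compact set $N$. Its limit set is nonempty, connected and invariant, and $|P|$ is constant on it. By \eqref{eq:Lyapunov}, this limit set is one of the points $x_k$, so $x \in D_k$. Therefore
\[ \bigcap_{t \geq 0} \theta_t(N^+) \subset \Sigma, \]
and by compactness $\theta_t(N^+) \subset L$ for large $t$.
\end{proof}

\section{Finishing the construction}\label{sec:Finish}

We now prove Theorem~\ref{thm:Main}. Fix compact sets $M_0 \subset M_1 \subset \cdots$ with union $M$. We will construct automorphisms $\Phi_j$, diffeomorphisms $\Theta_j$ of $\bbC^2$ with $\Theta_j(V) = V$, and radii $R_j$ and $r_j$. The holomorphic and smooth balls of the introduction are
\[ K_j = \Phi_j^{-1}(\ovl B_{R_j}), \qquad S_j = \Theta_j(\ovl B_{r_j}). \]
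The sets $K_j$ are polynomially convex, and our inductive hypothesis is
\begin{equation}\label{eq:Hypothesis}
K_j \cap E = \emptyset, \qquad K_j \cap \Phi_j^{-1}(Z) \subset V.
\end{equation}
Translating $Z$ does not affect the statement, so we may assume that $Z \cap \ovl B_{R_0} = \emptyset$ for some $R_0 > 0$. To start, take $\Theta_0 = \id$ and $r_0 = 1$, and choose an affine automorphism $\Phi_0$ for which $K_0$ misses $V$.

Suppose that stage $j$ is complete. We first enlarge the smooth ball. Choose $r_{j+1} > r_j + 1$ so that
\[ Q = \Theta_j(\ovl B_{r_{j+1}}) \supset K_j \cup M_j. \]
The set $F = \Phi_j^{-1}(Z) \setminus V$ is closed and discrete, and it misses $K_j \cup V$ by \eqref{eq:Hypothesis}. Apply Proposition~\ref{prop:Engulf} to $K_j$, $M_j$, $F$ and $Q$. It gives a diffeomorphism $\theta$ and a polynomially convex set $L_j$, and we put $\Theta_{j+1} = \theta \circ \Theta_j$. Then
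\begin{equation}\label{eq:SmoothStep}
K_j \cup M_j \subset S_{j+1} \subset L_j, \qquad L_j \cap E = \emptyset, \qquad L_j \cap \Phi_j^{-1}(Z) \subset V.
\end{equation}

Next we enlarge the holomorphic ball. Choose $R_{j+1} > R_j + 2$ so that $\Phi_j(L_j) \subset \ovl B_{R_{j+1} - 1}$, and put
\[ Q' = \Phi_j^{-1}(\ovl B_{R_{j+1}}), \qquad Y = Q' \cap \Phi_j^{-1}(Z). \]
By \eqref{eq:SmoothStep}, Corollary~\ref{cor:Push} applies to $L_j$, $Y$ and $Q'$. Let $\psi$ be the resulting automorphism, and put $\Phi_{j+1} = \Phi_j \circ \psi$. The set $K_{j+1} = \psi^{-1}(Q')$ misses $E$, and it meets $\Phi_{j+1}^{-1}(Z)$ in $\psi^{-1}(Y) \subset M$. So \eqref{eq:Hypothesis} holds at stage $j+1$. Taking $\varepsilon$ small in the corollary, we also get
\begin{equation}\label{eq:Error}
\norm{\Phi_{j+1} - \Phi_j}_{L_j} < 2^{-j-1}, \qquad \Phi_{j+1} = \Phi_j \text{ on } K_j \cap \Phi_j^{-1}(Z).
\end{equation}
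In particular $L_j \subset K_{j+1}$. This completes the induction, and the two families of balls interlace:
\begin{equation}\label{eq:Interlace}
K_0 \subset S_1 \subset K_1 \subset S_2 \subset K_2 \subset \cdots.
\end{equation}
Let $\Omega$ be their union. It contains every $M_j$ and misses $E$, so $\Omega \cap V = M$.

It remains to pass to the limit in both sequences. By \eqref{eq:Error}, the automorphism $\Phi_{j+1} \circ \Phi_j^{-1}$ is within $2^{-j-1}$ of the identity on $\ovl B_{R_j}$, and consecutive radii differ by more than $2$. Under these conditions, the push-out lemma \cite[Proposition~4.4.1]{For17} says that the set
\[ \bigcup_j \Phi_{j+1}^{-1}(\ovl B_{R_j}) \]
is open, and that the $\Phi_j$ converge on it, locally uniformly, to a biholomorphism $\Phi$ onto $\bbC^2$. This set is $\Omega$, because \eqref{eq:Error} gives $K_{j-1} \subset \Phi_{j+1}^{-1}(\ovl B_{R_j}) \subset K_{j+1}$. Since $M$ is a closed complex submanifold of $\Omega$, the restriction
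\[ f = \Phi|_M \colon M \to \bbC^2 \]
is a proper holomorphic embedding.

Let $y \in Z$, and choose $j$ with $y \in \ovl B_{R_j}$. The point $x = \Phi_j^{-1}(y)$ lies in $M$ by \eqref{eq:Hypothesis}, and \eqref{eq:Error} shows that $\Phi_i(x) = y$ for all $i \geq j$. Hence $f(x) = y$, and $Z \subset f(M)$.

Finally, the diffeomorphism $\theta$ used at stage $j \geq 1$ fixes $K_j \supset S_j$ pointwise. Thus $\Theta_{j+1} = \Theta_j$ on $\ovl B_{r_j}$, and the sequence $(\Theta_j)$ is eventually constant on each compact set. Its limit $\Theta$ is an injective local diffeomorphism with $\Theta^{-1}(V) = V$. By \eqref{eq:Interlace}, the image of $\Theta$ is $\bigcup_{j \geq 1} S_j = \Omega$. So $\Phi \circ \Theta$ is a diffeomorphism of $\bbC^2$ that takes $V$ onto $\Phi(\Omega \cap V) = f(M)$. This proves Theorem~\ref{thm:Main}, and with it Theorem~\ref{thm:Disk}. \qed

\end{document}
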